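\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ad}{\dim_{\mathrm{A}}}

\title{Distance sets, Assouad dimension, \\ and escaping in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fraser proved that the distances determined by a planar set of Assouad dimension larger than 1 form a set of full Assouad dimension. We give a short proof directly from the definition, with no measures, ergodic theory or projection theorems. A covering argument shows that rescaled copies of the set approximate a set which escapes to infinity in every direction. The intermediate value theorem then gives arbitrarily long approximate arithmetic progressions of distances. A small addition handles the critical case of Assouad dimension exactly 1.
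\end{abstract}

\section{Introduction}

\subsection{Assouad dimension and rescaled copies}

The Assouad dimension records how large a set can look when we are free to choose both the location and the scale. For a bounded set $G \subseteq \mathbb{R}^d$, write $N_r(G)$ for the least size of a cover of $G$ by sets of diameter at most $r$, and write $B(x,R)$ for a closed ball. Then $\ad F$ is the infimum of those $s \geq 0$ for which there is a constant $C$ such that
\begin{equation} \label{assouad}
N_r\big(B(x,R) \cap F\big) \ \leq \ C (R/r)^s \qquad \text{for all } x \in F \text{ and } 0<r<R.
\end{equation}
Using open covers, as in \cite{Fraser18}, gives the same dimension. Every subset of the line has Assouad dimension at most 1. See \cite{FraserBook} for background.

Lower bounds for the Assouad dimension are usually found by rescaling the set and passing to a compact limit, called a weak tangent \cite{MackayTyson}. By work of Furstenberg \cite{Furstenberg} and K\"aenm\"aki, Ojala and Rossi \cite{KOR}, a closed set $F$ has a weak tangent of Hausdorff dimension $\ad F$, and theorems about Hausdorff dimension can be applied to that tangent. We also pass to a limit, but ours is countable and unbounded, and its dimension plays no role. We need only the following two notions.

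\begin{defn}
A \emph{copy} of $F \subseteq \mathbb{R}^2$ is a set $r^{-1}(F-x)$, where $x \in F$ and $r>0$.
\end{defn}

\begin{defn}
We say that $u \to \infty$ \emph{in direction} $e \in S^1$ if $|u| \to \infty$ and $u/|u| \to e$. A set $E \subseteq \mathbb{R}^2$ \emph{escapes in every direction} if, for each $e \in S^1$, some sequence in $E$ tends to infinity in direction $e$.
\end{defn}

\section{Results}

\subsection{Distance sets}

Let $D(F) = \{|x-y| : x,y \in F\}$ denote the distance set of $F$. Falconer's problem \cite{Falconer} asks how large the dimension of $F$ must be to force $D(F)$ to be large, and in the plane the natural threshold is 1. Our purpose is to give an elementary proof of the Assouad dimension version, which is the main theorem of \cite{Fraser18}.

\begin{thm}[Fraser] \label{main}
Every set $F \subseteq \mathbb{R}^2$ with $\ad F>1$ satisfies $\ad D(F) = 1$.
\end{thm}

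The proof occupies Sections \ref{conesec}--\ref{mainproof} and uses no result from the literature. The set $F$ need not be closed, bounded or measurable.

The earlier proofs known to us all pass to a weak tangent of large Hausdorff dimension and then apply a deep theorem. The original proof uses the CP-chain theory of Furstenberg and Hochman--Shmerkin \cite{Furstenberg, HochmanShmerkin} to reach a distance set theorem of Ferguson, Fraser and Sahlsten \cite{FFS}. One may instead quote Shmerkin's theorem on sets with equal Hausdorff and packing dimensions \cite{ShmerkinPinned}. Fraser \cite{Fraser23} later obtained the sharp planar bound $\ad D(F) \geq \min\{\ad F, 1\}$ from Orponen's projection theorem \cite{OrponenProj}, which rests on Shmerkin's inverse theorem. Shmerkin and Wang \cite{ShmerkinWang} settled the Assouad dimension problem in $\mathbb{R}^d$, with threshold $d/2$. Most recently, a proof of Falconer's conjecture itself has been announced \cite{OpenAI}; see also \cite{BIY, ILLLR}. This too implies Theorem \ref{main}, by \cite[Theorem 2.5]{Fraser18}.

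Our method also reaches the critical case, first proved in \cite{Fraser23}.

\begin{thm}[Fraser] \label{critical}
The conclusion of Theorem \ref{main} also holds when $\ad F = 1$.
\end{thm}

We prove this in Section \ref{criticalproof}, which is not needed for Theorem \ref{main}. We do not recover the bound of \cite{Fraser23} for $\ad F<1$.

\subsection{The method and its sources}

The proof of Theorem \ref{main} has two steps. First, a recursion for covering numbers shows that one copy of $F$ meets any given number of narrow cones, each within a distance depending only on the cone. A limit of such copies escapes in every direction. Second, the projection of a very distant point can be moved to any prescribed position by a very small rotation. We use this to place points one at a time along an arithmetic progression, and then realise the projection approximately as distance from one more distant point.

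Several ingredients are familiar. Sets whose differences avoid a cone lie on Lipschitz graphs \cite[Lemma 15.13]{Mattila}, and Boshernitzan and Solomon \cite[Lemma 5.1]{BoshSolomon} use a strip count like ours for discrete sets of superlinear growth. Dense sets of directions and the approximation of distances by projections are central to the work of Orponen \cite{OrponenAD} and Shmerkin \cite{ShmerkinAD}, where they are combined with entropy estimates for projections. The nested arcs in Lemma \ref{progression} are a finite form of the Baire category argument which shows that a set escaping in every direction has a dense projection. That fact is noted for discrete sets by Boshernitzan \cite{Bosh} and proved for subsets of lattices by Lawton \cite{Lawton}. Fraser and Orponen \cite[Section 5]{FraserOrponen} likewise perturb an angle to add one well-placed point at a time to a projection of a self-similar set. For the link between approximate progressions and full Assouad dimension, see Fraser and Yu \cite{FraserYu}. Our contribution is Lemma \ref{cones}, together with the observation that it makes a category argument sufficient for the distance problem.

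\section{Proofs}

\subsection{Copies which meet many cones} \label{conesec}

Fix a dense sequence $e_1, e_2, \dots$ in $S^1$, let $e_k^\perp$ be a unit vector perpendicular to $e_k$, and consider the closed truncated cones
\[
C_k = \big\{ v \in \mathbb{R}^2 \ : \ v \cdot e_k \geq k \max\{1, |v \cdot e_k^\perp|\} \big\}.
\]
A vector in $C_k$ has length at least $k$ and makes an angle at most $1/k$ with $e_k$. Call a set $A$ \emph{$k$-thin} if no difference of two of its points lies in $C_k$, that is, if
\begin{equation} \label{thin}
|(x-y) \cdot e_k| \ < \ k \max\{1, |(x-y) \cdot e_k^\perp|\} \qquad \text{for all } x,y \in A.
\end{equation}
The part of such a set in a closed strip of width 1 parallel to $e_k$ lies in a $k \times 1$ rectangle, and so is covered by $4k$ squares of side $1/2$. A set of diameter at most $L \in \mathbb{N}$ is covered by $L$ of these strips. Hence
\begin{equation} \label{thincover}
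N_1(A) \leq 4kL \qquad \text{if $A$ is $k$-thin and has diameter at most $L$.}
\end{equation}

\begin{lma} \label{cones}
Let $F \subseteq \mathbb{R}^2$ with $\ad F>1$. There are compact sets $V_k \subseteq C_k$ $(k \geq 1)$ such that, for every $m$, some copy of $F$ meets all of $V_1, \dots, V_m$.
\end{lma}

\begin{proof}
Fix $1<s<\ad F$. Since $s>1$, we can choose integers $L_k \geq 2$ so large that the numbers $M_k = 4kL_k$ satisfy $\sum_k M_k L_k^{-s} \leq 1$.

Put $V_k = C_k \cap B(0,L_k)$, and suppose that for some $m$ no copy of $F$ meets all of $V_1, \dots, V_m$. Let $r,R>0$ and let $G \subseteq F$ have diameter at most $R$. By our supposition, $G$ is the union of the sets
\[
G_k = \{ x \in G \ : \ r^{-1}(F-x) \cap V_k = \emptyset \}, \qquad 1 \leq k \leq m.
\]
If $U$ has diameter at most $L_k r$ and $x,y \in G_k \cap U$, then $(y-x)/r$ lies in $B(0,L_k)$ but not in $V_k$, and hence not in $C_k$. Thus $r^{-1}(G_k \cap U)$ is $k$-thin, and \eqref{thincover} gives $N_r(G_k \cap U) \leq M_k$. Summing over an optimal cover of $G$ by such sets $U$, and then over $k$, we obtain
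\begin{equation} \label{recursion}
N_r(G) \ \leq \ \sum_{k=1}^m M_k \, N_{L_k r}(G) \qquad \text{for all } r>0.
\end{equation}

Let $L = \max\{L_1, \dots, L_m\}$. We show by induction on $i \geq 0$ that
\[
N_r(G) \leq (LR/r)^s \qquad \text{for all } r \in [2^{-i}R, LR].
\]
For $R \leq r \leq LR$ this holds because $N_r(G) \leq 1$. If it holds for $i$, and $2^{-i-1}R \leq r<R$, then $L_k r \in [2^{-i}R, LR]$ for each $k \leq m$, so \eqref{recursion} gives
\[
N_r(G) \ \leq \ (LR/r)^s \sum_{k=1}^m M_k L_k^{-s} \ \leq \ (LR/r)^s.
\]
This completes the induction. Since $L$ does not depend on $G$, $R$ or $r$, we conclude that $\ad F \leq s$, a contradiction.
\end{proof}

\subsection{Progressions of distances}

\begin{lma} \label{progression}
Suppose that $E \subseteq \mathbb{R}^2$ escapes in every direction. For every $n \geq 1$ there are $u_1, \dots, u_n, w \in E$ such that
\begin{equation} \label{ap}
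\big| \, |u_j-w| - |w| - j \, \big| \ < \ 1/4 \qquad (1 \leq j \leq n).
\end{equation}
\end{lma}

\begin{proof}
We construct points $u_j \in E$ and non-empty open arcs $I_0 \supseteq I_1 \supseteq \dots \supseteq I_n$ of $S^1$ such that
\begin{equation} \label{arcs}
|\theta \cdot u_j - j| < 1/4 \qquad \text{for all } \theta \in I_j \qquad (1 \leq j \leq n).
\end{equation}
Start with any $I_0$. Given $I_{j-1}$, take $e \in S^1$ perpendicular to one of its points. Then there are $\theta_-, \theta_+ \in I_{j-1}$ with $\theta_- \cdot e<0<\theta_+ \cdot e$. As $u \to \infty$ in direction $e$ we have $\theta_\pm \cdot u \to \pm \infty$, so some $u_j \in E$ satisfies
\[
\theta_- \cdot u_j \ < \ j \ < \ \theta_+ \cdot u_j.
\]
By the intermediate value theorem, $\theta \cdot u_j = j$ for some $\theta \in I_{j-1}$. A small arc around this $\theta$ serves as $I_j$.

Now fix $\theta \in I_n$ and let $w \to \infty$ in direction $-\theta$, with $w \in E$. For each $j$,
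\[
|u_j-w| - |w| \ = \ \frac{|u_j|^2 - 2 u_j \cdot w}{|u_j-w| + |w|} \ \to \ \theta \cdot u_j.
\]
By \eqref{arcs}, all $n$ inequalities \eqref{ap} eventually hold.
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{mainproof}

By Lemma \ref{cones}, for each $m$ there are a copy $F_m$ of $F$ and points $v_{k,m} \in F_m \cap V_k$ for $k \leq m$. The sets $V_k$ are compact, so a diagonal argument gives a subsequence of values of $m$ along which $v_{k,m}$ converges to some $v_k \in V_k$, for every $k$. Since $v_k \in C_k$, and every point of $S^1$ is the limit of a subsequence of $(e_k)$, the set $E = \{v_1, v_2, \dots\}$ escapes in every direction.

Fix $n$ and apply Lemma \ref{progression} to $E$. The inequalities \eqref{ap} are strict and involve only finitely many of the $v_k$. They therefore remain true when these $v_k$ are replaced by $v_{k,m}$, for a large $m$ in our subsequence. So \eqref{ap} holds for some points $u_1, \dots, u_n, w$ in a single copy $r^{-1}(F-x)$.

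The numbers $d_j = r|u_j-w|$ belong to $D(F)$. By \eqref{ap}, any two of them differ by more than $r/2$ and less than $nr$. Hence
\[
N_{r/2}\big(B(d_1,nr) \cap D(F)\big) \ \geq \ n.
\]
If $D(F)$ satisfies \eqref{assouad} with exponent $t$, it follows that $n \leq C(2n)^t$ for every $n$, which forces $t \geq 1$. Thus $\ad D(F) = 1$. \qed

\subsection{Proof of Theorem \ref{critical}: the critical case} \label{criticalproof}

Suppose that $\ad F = 1$ but $\ad D(F)<1$. We use the second assumption to improve \eqref{thincover} by enough to keep the conclusion of Lemma \ref{cones}.

Call $x_0, \dots, x_p$ an \emph{$n$-chain} if, for some $\delta>0$, consecutive points are at most $\delta$ apart and $|x_p-x_0| \geq n\delta$. The distances $|x_i-x_0|$ then meet each of the intervals $[(j-1)\delta, j\delta]$, $1 \leq j \leq n$. An $n$-chain in $F$ therefore gives $N_\delta(B(0,n\delta) \cap D(F)) \geq n/3$. Since $\ad D(F)<1$, we can fix $n$ such that $F$ contains no $n$-chain. The same is then true of $r^{-1}F$ for all $r>0$.

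Let $A \subseteq r^{-1}F$ be $k$-thin, and put $\pi(x) = x \cdot e_k^\perp$ and $q = 4kn+2$. Then $\pi(A)$ cannot meet $q$ consecutive closed intervals of a common length $\rho \geq 1$. Otherwise, choose a point of $A$ over each interval. Consecutive points are at most $4k\rho$ apart by \eqref{thin}, and the first and last are at least $(q-2)\rho = 4kn\rho$ apart, so the points form an $n$-chain.

If $A$ has diameter at most $q^i$, enclose $\pi(A)$ in an interval of length $q^i$ and subdivide $i$ times, each time into $q$ equal parts. At least one part of each subdivided interval misses $\pi(A)$. Thus $A$ is covered by $(q-1)^i$ strips of width 1 parallel to $e_k$, and
\begin{equation} \label{better}
N_1(A) \leq 4k(q-1)^i.
\end{equation}
For each $k$, choose $i \geq 1$ so large that $L_k = q^i$ and $M_k = 4k(q-1)^i$ satisfy $M_k/L_k \leq 2^{-k}$. For every $m$ we have $\sum_{k \leq m} M_k/L_k<1$, and so there is $s = s(m) \in (0,1)$ with $\sum_{k \leq m} M_k L_k^{-s} \leq 1$.

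The proof of Lemma \ref{cones}, from its second paragraph onwards, now applies with these $L_k$, $M_k$ and $s$, and with \eqref{better} in place of \eqref{thincover}. It shows that if no copy of $F$ meets all of $V_1, \dots, V_m$, then $\ad F \leq s(m)<1$. Hence the conclusion of Lemma \ref{cones} holds for $F$. This is all that Section \ref{mainproof} uses, so $\ad D(F) = 1$, contrary to our assumption. \qed

\begin{thebibliography}{99}

\bibitem{Bosh} M. Boshernitzan, A dichotomy for projections of planar sets, arXiv:1203.0669.

\bibitem{BoshSolomon} M. Boshernitzan and Y. Solomon, On visibility problems with an infinite discrete set of obstacles, arXiv:1805.11679.

\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli, Falconer's conjecture through descent and chaining, arXiv:2611.14867.

\bibitem{Falconer} K. J. Falconer, On the Hausdorff dimensions of distance sets, \emph{Mathematika} \textbf{32} (1985), 206--212.

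\bibitem{FFS} A. Ferguson, J. M. Fraser and T. Sahlsten, Scaling scenery of $(\times m, \times n)$ invariant measures, \emph{Adv. Math.} \textbf{268} (2015), 564--602.

\bibitem{Fraser18} J. M. Fraser, Distance sets, orthogonal projections, and passing to weak tangents, \emph{Israel J. Math.} \textbf{226} (2018), 851--875.

\bibitem{FraserBook} J. M. Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, 2020.

\bibitem{Fraser23} J. M. Fraser, A nonlinear projection theorem for Assouad dimension and applications, \emph{J. Lond. Math. Soc.} \textbf{107} (2023), 777--797.

\bibitem{FraserOrponen} J. M. Fraser and T. Orponen, The Assouad dimensions of projections of planar sets, \emph{Proc. Lond. Math. Soc.} \textbf{114} (2017), 374--398.

\bibitem{FraserYu} J. M. Fraser and H. Yu, Arithmetic patches, weak tangents, and dimension, \emph{Bull. Lond. Math. Soc.} \textbf{50} (2018), 85--95.

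\bibitem{Furstenberg} H. Furstenberg, Ergodic fractal measures and dimension conservation, \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008), 405--422.

\bibitem{HochmanShmerkin} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} \textbf{175} (2012), 1001--1059.

\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, On the proof of Falconer distance conjecture, arXiv:2611.13789.

\bibitem{KOR} A. K\"aenm\"aki, T. Ojala and E. Rossi, Rigidity of quasisymmetric mappings on self-affine carpets, \emph{Int. Math. Res. Not.} (2018), 3769--3799.

\bibitem{Lawton} W. M. Lawton, Topological and Diophantine properties of lattice subset projections, arXiv:2606.01040.

\bibitem{MackayTyson} J. M. Mackay and J. T. Tyson, \emph{Conformal Dimension: Theory and Application}, American Mathematical Society, 2010.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

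\bibitem{OpenAI} OpenAI, The Falconer distance conjecture in all dimensions, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OrponenAD} T. Orponen, On the distance sets of Ahlfors--David regular sets, \emph{Adv. Math.} \textbf{307} (2017), 1029--1045.

\bibitem{OrponenProj} T. Orponen, On the Assouad dimension of projections, \emph{Proc. Lond. Math. Soc.} \textbf{122} (2021), 317--351.

\bibitem{ShmerkinAD} P. Shmerkin, On distance sets, box-counting and Ahlfors-regular sets, \emph{Discrete Anal.} 2017:9.

\bibitem{ShmerkinPinned} P. Shmerkin, On the Hausdorff dimension of pinned distance sets, \emph{Israel J. Math.} \textbf{230} (2019), 949--972.

\bibitem{ShmerkinWang} P. Shmerkin and H. Wang, On the distance sets spanned by sets of dimension $d/2$ in $\mathbb{R}^d$, arXiv:2112.09044.

\end{thebibliography}

\end{document}
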